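\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the intrinsic Harnack inequality]{A short proof of the intrinsic Harnack inequality for a general nonlinear parabolic equation in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the forward and backward intrinsic Harnack inequalities of Kurkinen and Siltakoski for $\partial_tu=\abs{\nabla u}^{q-2}(\Delta u+(p-2)\Delta_\infty^Nu)$. One argument covers the whole optimal range of exponents, with constants that are stable as $q\to2$. The only results quoted are the comparison principle and the theorem on sums.
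\end{abstract}

\maketitle

\section{Introduction}

This note concerns non-negative viscosity solutions of
\begin{equation}\label{eq:main}
\partial_tu=\Delta_p^qu:=\abs{\nabla u}^{q-2}\bigl(\Delta u+(p-2)\Delta_\infty^Nu\bigr),
\end{equation}
where $p,q>1$ and $\Delta_\infty^Nu=\abs{\nabla u}^{-2}D^2u\,\nabla u\cdot\nabla u$. The choice $q=p$ gives the $p$-parabolic equation, and $q=2$ gives its normalized version. Kurkinen and Siltakoski \cite{KS} showed that, in an optimal range of exponents,
\begin{equation}\label{eq:harnack}
\gamma^{-1}\sup_{B_r(x_0)}u(\cdot,t_0-\theta r^q)\le u(x_0,t_0)\le\gamma\inf_{B_r(x_0)}u(\cdot,t_0+\theta r^q),
\end{equation}
where $\theta$ is a fixed multiple of $u(x_0,t_0)^{2-q}$. The first estimate is the backward inequality and the second is the forward one. We derive both by an argument that treats the singular range $q<2$ and the degenerate range $q>2$ together.

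For $q=p$, the forward inequality goes back to DiBenedetto \cite{D88} and to DiBenedetto and Kwong \cite{DK}; see also \cite{D93}. The theory in divergence form, including backward estimates, is developed in \cite{DGV}. The linear theory in non-divergence form is due to Krylov and Safonov \cite{KrS}. For \eqref{eq:main}, Parviainen and V\'azquez \cite{PV} proved the forward inequality when $q>2$. Kurkinen, Parviainen and Siltakoski \cite{KPS} deduced the backward inequality from the forward one when $q<2$, and \cite{KS} supplied the remaining cases. Since then, Arya and Julin \cite{AJ} have treated fully nonlinear equations in the degenerate range by measure estimates. Multi-point maximum principles have also led to Harnack inequalities for global solutions \cite{AHS,JL}, whereas \eqref{eq:harnack} is a local estimate.

The proof in \cite{PV,KPS,KS} starts from the regularity estimates of Imbert, Jin and Silvestre \cite{IJS} and iterates them in intrinsic cylinders. It then handles $q>2$, $q<2$ and $q$ near $2$ separately. The first case uses the Barenblatt solution, and the other two use three specially built subsolutions. For $q<2$ the Barenblatt solution is set aside because it is positive everywhere, so that it does not fit under a function known to be positive only in a small ball. The backward inequality requires a further division into three cases.

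Our proof rests on two observations. The first is that the Barenblatt solution works for every admissible $q$ if it is \emph{started at its pole}. At that time it vanishes away from the pole, whatever the sign of $q-2$. We hide the pole in a small cylinder where $u$ is large, and we remove the tail on the lateral boundary by subtracting a constant, which does not affect the equation. The small cylinder is selected with the scaling of the Barenblatt solution, so its unknown size drops out. Finding it requires a continuity estimate at a single scale, which we prove directly.

The second observation is that this argument needs only an inequality $u(x_0,t_0)\ge k$, with waiting time determined by $k$. Once the level $k$ is free, the backward inequality is the contrapositive of the forward one.

The individual tools are known. Selecting a point where $u$ is large and then expanding positivity is the scheme of \cite{KrS,D88}, and our selection is a doubling argument as in \cite{PQS}. The radial formula and the Barenblatt solutions for \eqref{eq:main} come from \cite{PV}. A comparison in an annular cylinder, with a different barrier, occurs in \cite[Chapter VII]{D93} and \cite{KS}. The continuity estimate is a weak form of one in \cite{IJS}. We prove it by the Ishii--Lions method \cite{IL}, with the reflection familiar from couplings of diffusions \cite{LR}. Waiting times are matched by a change of radius, as in \cite{KS}. The closest model for the whole argument is the elliptic proof of Luiro, Parviainen and Saksman \cite{LPS}, which combines an oscillation estimate with the fundamental solution.

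\subsection{Results}
The range of exponents is
\begin{equation}\label{eq:range}
q>\begin{cases}1&\text{if }p\ge\frac{n+1}2,\\[2pt]
\frac{2(n-p)}{n-1}&\text{if }1<p<\frac{n+1}2.\end{cases}
\end{equation}
We write $Q_r^-(\theta)=B_r\times(-\theta r^q,0]$ and $Q_r(\theta)=B_r\times(-\theta r^q,\theta r^q)$, where $B_r=B_r(0)\subset\R^n$. The following is \cite[Theorem 1.1]{KS}, together with the stability of its constants.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. There are constants $\gamma>1$, $c>0$ and $\sigma>1$, depending only on $n,p,q$, with the following property. If $u\ge0$ is a viscosity solution of \eqref{eq:main} in $Q_1^-(1)$, $u(x_0,t_0)>0$, and
\[
(x_0,t_0)+Q_{\sigma r}(\theta)\subset Q_1^-(1),\qquad\theta=c\,u(x_0,t_0)^{2-q},
\]
then \eqref{eq:harnack} holds. Moreover, $\gamma$, $c$, $c^{-1}$ and $\sigma$ remain bounded when $(p,q)$ varies in a compact subset of the range \eqref{eq:range}. In particular, they are stable as $q\to2$.
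\end{theorem}

Section \ref{sec:pre} contains the two quoted results and the continuity estimate, and Section \ref{sec:comp} records two explicit comparison functions. The forward and backward inequalities are proved in Sections \ref{sec:forward} and \ref{sec:backward}. For the optimality of \eqref{eq:range}, and for a covering argument that reduces the room required, see \cite[Sections 6 and 7]{KS}. We neither use nor reprove those results.

\section{Prerequisites}\label{sec:pre}

Throughout, we set
\[
q'=\frac q{q-1},\qquad\eta=\frac{p-1}{q-1},\qquad d=1+\frac{n-1}\eta,\qquad\lambda=q+d(q-2).
\]
Since $\eta\lambda=(n-1)q-2(n-p)$, condition \eqref{eq:range} says exactly that $\lambda>0$.

For $\xi\ne0$ and a symmetric matrix $X$, let
\[
S(\xi)=\abs\xi^{\frac q2-1}\Bigl(I+\bigl(\sqrt{p-1}-1\bigr)\frac{\xi\otimes\xi}{\abs\xi^2}\Bigr),\qquad F(\xi,X)=\Tr\bigl(S(\xi)XS(\xi)\bigr).
\]
Then $\Delta_p^qu=F(\nabla u,D^2u)$ wherever $\nabla u\ne0$, and $F$ is non-decreasing in $X$.

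As in \cite{KS}, we use the solutions of Ohnuma and Sato \cite{OS}. A $C^2$ function $\varphi$ is \emph{admissible} at $(x_0,t_0)$ if $\nabla\varphi(x_0,t_0)\ne0$, or if near that point
\[
\abs{\varphi(x,t)-\varphi(x_0,t_0)-\partial_t\varphi(x_0,t_0)(t-t_0)}\le g(\abs{x-x_0})+\omega(t-t_0).
\]
Here $g\in C^2([0,\infty))$ satisfies $g(0)=g'(0)=g''(0)=0$, $g''>0$ on $(0,\infty)$, and $\Delta_p^q[g(\abs x)]\to0$ as $x\to0$. The function $\omega\in C^1(\R)$ is even, vanishes at $0$ and is positive elsewhere.

\begin{definition}
A continuous function $u$ is a viscosity subsolution of \eqref{eq:main} if, at each point where an admissible $\varphi$ touches $u$ locally from above,
\[
\partial_t\varphi\le\Delta_p^q\varphi\quad\text{if }\nabla\varphi\ne0,\qquad\partial_t\varphi\le0\quad\text{if }\nabla\varphi=0.
\]
It is a supersolution if $-u$ is a subsolution, and a solution if it is both.
\end{definition}

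These notions are preserved by translations, by the addition of constants, and by the scalings
\begin{equation}\label{eq:scaling}
u\mapsto k^{-1}u(rx,k^{2-q}r^qt),\qquad k,r>0.
\end{equation}
The first quoted result is the comparison principle \cite[Theorem 3.1]{OS}.

\begin{theorem}\label{thm:comp}
Let $\Omega\subset\R^n$ be bounded and open. Let $w,u\in C(\overline\Omega\times[t_1,t_2])$ be a subsolution and a supersolution, respectively, in $\Omega\times(t_1,t_2)$. If $w\le u$ on $\overline\Omega\times\{t_1\}$ and on $\partial\Omega\times[t_1,t_2]$, then $w\le u$ in $\overline\Omega\times[t_1,t_2]$.
\end{theorem}

The second is the theorem on sums \cite[Theorem 3.2]{CIL}, with its free parameter $\eps$ taken so small that $\eps(D^2\Phi)^2\le I$. As usual, $\overline J^{2,+}$ and $\overline J^{2,-}$ denote the closed second order super- and subjets.

\begin{theorem}\label{thm:sums}
Let $u$ be continuous in an open set $U\subset\R^{n+1}$. Suppose that $u(z)-u(z')-\Phi(z,z')$ has a local maximum at a point $(z,z')\in U\times U$ near which $\Phi$ is $C^2$. Then there are symmetric matrices $Z,Z'$ such that, at this point,
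\begin{gather*}
(D_z\Phi,Z)\in\overline J^{2,+}u(z),\qquad(-D_{z'}\Phi,Z')\in\overline J^{2,-}u(z'),\\
\begin{pmatrix}Z&0\\0&-Z'\end{pmatrix}\le D^2\Phi+I.
\end{gather*}
\end{theorem}

Write $z=(x,t)$ and $z'=(y,s)$, and let $X,Y$ be the spatial blocks of $Z,Z'$. If $u$ solves \eqref{eq:main} and $\nabla_x\Phi$, $\nabla_y\Phi$ are both non-zero, then the definition and the continuity of $F$ away from $\xi=0$ give
\begin{equation}\label{eq:jets}
\partial_t\Phi+\partial_s\Phi\le F(\nabla_x\Phi,X)-F(-\nabla_y\Phi,Y).
\end{equation}

The next lemma is all the regularity that we need.

\begin{lemma}\label{le:osc}
For each $M\ge1$ there is $L=L(n,p,q,M)\ge1$ with the following property. If $u$ is a solution in a neighborhood of $\C=\overline B_1\times[-1,1]$ and $0\le u\le M$ in $\C$, then
\[
u(y,0)\ge u(0,0)-L\abs y^{1/2}\qquad\text{for all }y\in\overline B_1.
\]
One $L$ serves for all $(p,q,M)$ in a compact subset of $(1,\infty)^2\times[1,\infty)$.
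\end{lemma}

\begin{proof}
Let $L\ge8M$ and suppose that $\tau:=u(0,0)-u(y_0,0)-L\abs{y_0}^{1/2}>0$ for some $y_0\in\overline B_1$. By uniform continuity, there is $K\ge4M$ such that $\abs{u(x,t)-u(x,s)}<\tau$ in $\C$ whenever $K(t-s)^2\le M$. Set
\[
\Phi=L\abs{x-y}^{1/2}+4M(\abs x^2+t^2)+K(t-s)^2,
\]
and let $(x,t,y,s)$ maximize $u(x,t)-u(y,s)-\Phi$ over $\C\times\C$. The maximum is at least $\tau$, so $\Phi<M$ there. Hence $\abs x$, $\abs t$ and $\abs{t-s}$ are less than $1/2$, and $r:=\abs{x-y}<1/4$. Thus the maximum point is interior, and $r>0$ by the choice of $K$. Put
\[
e=\frac{x-y}r,\qquad a=\frac L{2\sqrt r}\ge L,\qquad\xi=e+\frac{8Mx}a.
\]
Then $\nabla_x\Phi=a\xi$, $-\nabla_y\Phi=ae$ and $\abs{\xi-e}\le4M/L\le1/2$. Theorem \ref{thm:sums} and \eqref{eq:jets} yield $X,Y$ with
\begin{equation}\label{eq:lower}
-4M\le8Mt\le F(a\xi,X)-F(ae,Y).
\end{equation}
Testing the matrix inequality on vectors with zero time components gives
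\begin{equation}\label{eq:matrix}
Xv\cdot v-Yw\cdot w\le\frac arH(v-w)+9M(\abs v^2+\abs w^2)
\end{equation}
for all $v,w\in\R^n$, where $H(\zeta)=\abs\zeta^2-\frac32(e\cdot\zeta)^2$.

Take an orthonormal basis with $e_1=e$ and set
\[
v_i=S(\xi)e_i,\qquad w_1=-S(e)e_1=-\sqrt{p-1}\,e,\qquad w_i=S(e)e_i\quad(i\ge2).
\]
The right side of \eqref{eq:lower} equals $a^{q-2}\sum_i(Xv_i\cdot v_i-Yw_i\cdot w_i)$. We apply \eqref{eq:matrix} to each term and multiply by $ra^{1-q}$ to get
\[
-4Mra^{1-q}\le\sum_{i=1}^nH(v_i-w_i)+\frac{9Mr}a\sum_{i=1}^n(\abs{v_i}^2+\abs{w_i}^2).
\]
Since $S$ is smooth away from the origin, $v_1-w_1=2\sqrt{p-1}\,e+O(L^{-1})$ and $v_i-w_i=O(L^{-1})$ for $i\ge2$. The first sum is therefore $-2(p-1)+O(L^{-1})$. Using $r<1$ and $a\ge L$, we arrive at
\[
2(p-1)\le C(L^{-1}+L^{1-q}),
\]
where $C=C(n,p,q,M)$ is locally bounded in $(p,q,M)$. This is false for large $L$.
\end{proof}

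\section{Comparison functions}\label{sec:comp}

For a radial function $w(r,t)$, with $r=\abs x$ and $w_r\ne0$,
\[
\Delta_p^qw=\abs{w_r}^{q-2}\Bigl((p-1)w_{rr}+\frac{n-1}rw_r\Bigr)=\eta\,r^{1-d}\bigl(r^{d-1}\abs{w_r}^{q-2}w_r\bigr)_r.
\]
Consequently,
\begin{equation}\label{eq:flux}
\abs{w_r}^{q-2}w_r=-rG\quad\Longrightarrow\quad\Delta_p^qw=-\eta\,(dG+rG_r).
\end{equation}
Suppose that a $C^1$ function $w$ is a smooth solution of \eqref{eq:main} on $\{\nabla w\ne0\}$ and satisfies $\partial_tw\le0$ on $\{\nabla w=0\}$. Then $w$ is a viscosity subsolution. Indeed, a test function touching $w$ from above has the same first derivatives, and its Hessian is at least $D^2w$ wherever $\nabla w\neq0$. We apply this criterion twice.

\begin{lemma}\label{le:P}
For $\delta>0$ and $N=\eta d(q'/2)^{q-1}\delta^{-q}$, the function
\[
P(x,t)=\tfrac12\bigl(1-\abs{x/\delta}^{q'}\bigr)-Nt
\]
is a viscosity subsolution in $\R^{n+1}$.
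\end{lemma}

\begin{proof}
Here \eqref{eq:flux} applies with the constant $G=(q'/2)^{q-1}\delta^{-q}$. Hence $\Delta_p^qP=-N=\partial_tP$ for $x\ne0$, and $\partial_tP<0$ also at $x=0$.
\end{proof}

The second function is the Barenblatt solution. For $s\ge0$, let
\[
f(s)=\bigl(1+\kappa s^{q'}/q'\bigr)_+^{-1/\kappa},\qquad\kappa=\frac{2-q}{q-1},
\]
which is read as $\exp(-s^2/2)$ when $q=2$. In all cases $f\in C^1([0,\infty))$ and
\begin{equation}\label{eq:ode}
f(0)=1,\qquad f'(s)=-\bigl(sf(s)\bigr)^{1/(q-1)}.
\end{equation}

\begin{lemma}\label{le:B}
Let $\lambda>0$ and $m>0$. The function
\[
\B(x,t)=mR(t)^{-d}f\bigl(\abs x/R(t)\bigr),\qquad R(t)=(\eta\lambda m^{q-2}t)^{1/\lambda},
\]
is a viscosity subsolution in $\R^n\times(0,\infty)$. It extends continuously by zero to $\{x\ne0,\ t=0\}$, and
\begin{align}
\B(x,t)&\le\min\bigl\{d^dm\abs x^{-d},\ m^{q/\lambda}(\eta\lambda t)^{-d/\lambda}\bigr\},\label{eq:Bup}\\
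\B(x,t)&\ge q^{-1}mR(t)^{-d}\qquad\text{if }\abs x\le R(t).\label{eq:Blow}
\end{align}
\end{lemma}

\begin{proof}
Differentiation gives $\partial_t\B=-(d\B+r\B_r)/(\lambda t)$, which is non-positive where $\nabla\B=0$. Elsewhere $\B$ is smooth, and \eqref{eq:ode} gives
\[
\abs{\B_r}^{q-2}\B_r=-m^{q-2}R^{-\lambda}r\B=-\frac{r\B}{\eta\lambda t}.
\]
So $\Delta_p^q\B=\partial_t\B$ there by \eqref{eq:flux}, and $\B$ is a subsolution.

The second bound in \eqref{eq:Bup} is just $f\le1$. By \eqref{eq:ode} we then have $f\ge1-1/q'=1/q$ on $[0,1]$, which is \eqref{eq:Blow}. Next, $\lambda>0$ means that $\kappa<q'/d$. Hence, wherever $f(s)>0$,
\[
-\log f(s)=\int_0^{s^{q'}/q'}\frac{\mathrm d\zeta}{1+\kappa\zeta}\ge\frac d{q'}\log\Bigl(1+\frac{s^{q'}}d\Bigr),
\]
so that $s^df(s)\le d^d$. Moreover, $s^df(s)\to0$ as $s\to\infty$. This is clear for $q\ge2$, and for $q<2$ the profile decays with the exponent $q/(2-q)>d$. Since $\B=m\abs x^{-d}s^df(s)$ with $s=\abs x/R(t)$, the first bound in \eqref{eq:Bup} and the continuity at $t=0$ follow.
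\end{proof}

\section{Forward intrinsic Harnack inequality}\label{sec:forward}

We prove the forward inequality for an arbitrary level $k$ below $u(x_0,t_0)$.

\begin{theorem}\label{thm:forward}
Assume \eqref{eq:range}. There are $\mu,T,\ell>1$, depending only on $n,p,q$ and locally bounded in $(p,q)$, with the following property. Let $k,r>0$ and $h=Tk^{2-q}r^q$, and let $u\ge0$ be a solution in a neighborhood of $\overline B_{\ell r}(x_0)\times[t_0-h,t_0+h]$. Then
\[
u(x_0,t_0)\ge k\quad\Longrightarrow\quad u(\cdot,t_0+h)>k/\mu\quad\text{in }\overline B_r(x_0).
\]
\end{theorem}

\begin{proof}
We first fix the constants. Take $L$ from Lemma \ref{le:osc} with $M=2^d$. Put $\delta=(2L)^{-2}$, take $P$ and $N$ from Lemma \ref{le:P}, and set $\eps=\min\{\delta/2,1/(8N)\}$. Let $m$ be the largest number in $(0,1]$ such that
\[
d^dm\eps^{-d}\le\tfrac18\qquad\text{and}\qquad m^{q/\lambda}(\eta\lambda\eps)^{-d/\lambda}\le\tfrac18,
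\]
and take $\B$ and $R$ from Lemma \ref{le:B}. By \eqref{eq:Bup}, for \emph{every} $\rho>0$,
\begin{equation}\label{eq:pole}
\B(x,t)\le\tfrac18\rho^{-d}\qquad\text{if }\abs x\ge\eps\rho\ \text{ or }\ t\ge\eps\rho^\lambda.
\end{equation}
Let $T_0=\sum_{j\ge0}2^{-j\lambda}$, define $T>T_0$ by $R(T-T_0)=3$, and set
\[
\mu=3qR(2T)^d/m,\qquad A=d\,(m\mu)^{1/d}>3,\qquad\ell=A+2.
\]
All these numbers are positive continuous functions of $(p,q,L)$ on the set where $\lambda>0$. Since $L$ can be chosen locally constant in $(p,q)$, they are locally bounded.

By a translation and \eqref{eq:scaling}, we may assume that $(x_0,t_0)=(0,0)$ and $k=r=1$.

\medskip\noindent\textbf{Step 1: Selecting a point.}
Let $\C_j=\overline B_{2^{-j}}\times[-2^{-j\lambda},2^{-j\lambda}]$ and $z_0=(0,0)$. Suppose that $z_j$ has been chosen with $u(z_j)\ge2^{jd}$. If $u>2^{(j+1)d}$ at some point of $z_j+\C_j$, call that point $z_{j+1}$. All the sets $z_j+\C_j$ lie in $\overline B_2\times[-T_0,T_0]$, where $u$ is bounded. The process therefore stops at some $z_j=(x_*,t_*)$. Put $\rho=2^{-j}$ and
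\[
v(x,t)=\rho^du(x_*+\rho x,t_*+\rho^\lambda t).
\]
This is the scaling \eqref{eq:scaling} with level $\rho^{-d}$ and radius $\rho$. So $v$ is a solution near $\C_0$, with $v(0,0)\ge1$ and $0\le v\le2^d$ in $\C_0$.

\medskip\noindent\textbf{Step 2: Positivity in a small cylinder.}
Lemma \ref{le:osc} gives $v(\cdot,0)\ge1/2$ in $\overline B_\delta$. Since $P(\cdot,0)\le1/2$ and $P\le0$ on $\partial B_\delta\times[0,1]$, the comparison principle yields $v\ge P$ in $\overline B_\delta\times[0,1]$. On $\overline B_\eps\times[0,\eps]$ we have $P\ge\frac14-\frac18$. In terms of $u$, with $t_1=t_*+\eps\rho^\lambda<T$, this reads
\begin{equation}\label{eq:small}
u\ge\tfrac18\rho^{-d}\qquad\text{in }\overline B_{\eps\rho}(x_*)\times[t_*,t_1].
\end{equation}

\medskip\noindent\textbf{Step 3: Expansion of positivity.}
Consider the subsolution
\[
w(x,t)=\B(x-x_*,t-t_*)-1/\mu.
\]
By \eqref{eq:Bup} and the choice of $A$, we have $w\le0\le u$ on $\partial B_A(x_*)\times[t_*,T]$. At time $t_*$ we have $w=-1/\mu<u$ away from $x_*$. Finally, \eqref{eq:pole} and \eqref{eq:small} give $w\le u$ on the side and on the top of the small cylinder in \eqref{eq:small}.

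Theorem \ref{thm:comp}, applied in $\{\eps\rho<\abs{x-x_*}<A\}\times(t_*,t_1)$, now shows that $w(\cdot,t_1)\le u(\cdot,t_1)$ in all of $\overline B_A(x_*)$. Applied again in $B_A(x_*)\times(t_1,T)$, it shows that the same holds at time $T$. If $\abs y\le1$, then $\abs{y-x_*}\le3\le R(T-t_*)\le R(2T)$. Hence \eqref{eq:Blow} gives
\[
u(y,T)\ge w(y,T)\ge\frac m{qR(2T)^d}-\frac1\mu=\frac2\mu>\frac1\mu.\qedhere
\]
\end{proof}

\section{Backward intrinsic Harnack inequality}\label{sec:backward}

Both halves of \eqref{eq:harnack} follow from Theorem \ref{thm:forward}, used at two different levels.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $\mu,T,\ell$ from Theorem \ref{thm:forward}, set
\[
\gamma=\mu,\qquad c=T\max\{1,\mu^{2-q}\},\qquad\sigma=1+\ell\mu^{\abs{q-2}/q}.
\]
These constants are locally bounded in $(p,q)$, and $c\ge1$. Write $u_0=u(x_0,t_0)$ and $h=\theta r^q$. For $k\in\{u_0,\mu u_0\}$, define $r_k$ by $Tk^{2-q}r_k^q=h$. Then $(r_k/r)^q$ equals $\max\{1,\mu^{2-q}\}$ or $\max\{1,\mu^{q-2}\}$, respectively, so that
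\[
r\le r_k\le\mu^{\abs{q-2}/q}r.
\]
Since also $\sigma^q>2$, every $y\in B_r(x_0)$ satisfies
\[
\overline B_{\ell r_k}(y)\times[t_0-2h,t_0+h]\subset(x_0,t_0)+Q_{\sigma r}(\theta).
\]
This provides the room for the two applications below.

Theorem \ref{thm:forward} at $(x_0,t_0)$, with level $k=u_0$ and radius $r_k$, gives $u(\cdot,t_0+h)>u_0/\mu$ in $B_r(x_0)$. This is the forward inequality.

Suppose that $u(y,t_0-h)\ge\mu u_0$ for some $y\in B_r(x_0)$. Theorem \ref{thm:forward} at $(y,t_0-h)$, with level $k=\mu u_0$ and radius $r_k$, then gives $u(x_0,t_0)>u_0$, which is absurd. Hence $u(\cdot,t_0-h)<\mu u_0$ in $B_r(x_0)$. This is the backward inequality.
\end{proof}

\end{document}
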